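\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{Bochner--K\"ahler Submanifolds of Bochner--K\"ahler Manifolds in Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study holomorphic isometric immersions between K\"ahler manifolds with vanishing Bochner tensor, in any finite codimension. We determine exactly which Bochner--K\"ahler germs of dimension at least two admit such an immersion that is not totally geodesic. When the ambient manifold is complete we find all these immersions: they are the Veronese embeddings and one explicit family of maps between products of a projective space and a ball. In particular, every Bochner--K\"ahler submanifold of dimension at least two of a complex space form has constant holomorphic sectional curvature.
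\end{abstract}

\section{Introduction}

The holomorphic isometric immersions between complex space forms were determined by Calabi \cite{Ca} in 1953. In finite dimensions they are totally geodesic or Veronese embeddings. Complex space forms belong to the larger class of \emph{Bochner--K\"ahler} manifolds, the K\"ahler manifolds whose curvature tensor has vanishing totally trace-free part. These are the K\"ahler analogues of conformally flat manifolds, and in dimension two they are the self-dual K\"ahler surfaces. They were classified by Bryant \cite{Br}, and most of them are not locally homogeneous. It is natural to ask which Bochner--K\"ahler manifolds occur as submanifolds of a complex space form, or of another Bochner--K\"ahler manifold, and in what way.

Earlier answers to this question assume that the codimension is small. An $n$-dimensional Bochner--K\"ahler submanifold of a Bochner--K\"ahler manifold was shown to be totally geodesic by Yamaguchi and Sato \cite{YS} in codimension one, by Kon \cite{Ko} in codimension less than $(n+1)(n+2)/(4n+2)$, and by Huang, Ji and Lee \cite{HJL} in codimension less than $n$. See also \cite{Wa} for the related CR problem and \cite{PS} for totally geodesic examples. The CR approach rests on Webster's observation \cite{We} that a Bochner--K\"ahler manifold is locally a quotient of a sphere, and on the linearity of maps between spheres in low codimension. Linearity fails from codimension $n$ on, and maps between spheres have not been classified in general. In this paper we remove the restriction on the codimension. The point is that the maps which come from K\"ahler immersions intertwine two flows, and this is a strong constraint in every codimension.

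All manifolds are connected and finite dimensional, and a \emph{K\"ahler immersion} is a holomorphic isometric immersion. We give $\CP^p$ the K\"ahler form $i\partial\bar\partial\log|u|^2$, and write $\CH^q$ for the unit ball $\B^q$ with the form $-i\partial\bar\partial\log(1-|\eta|^2)$. A Bochner--K\"ahler manifold $M$ of dimension $n\ge2$ is locally the quotient of an open subset of $S^{2n+1}$ by the flow of a vector field $X\in\mathfrak{su}(n+1,1)$, which is determined up to conjugacy. This is made precise in section 4. We call $M$ \emph{elliptic} if the flow fixes a point of $\B^{n+1}$. The flow is then conjugate to
\begin{equation}\label{flow}
z\mapsto e^{ita}z:=(e^{ita_0}z_0,\ldots,e^{ita_n}z_n),
\end{equation}
and the real numbers $a_0,\ldots,a_n$ are called the \emph{weights} of $M$. We call a proper map between balls \emph{linear} if it agrees with $z\mapsto(z,0)$ up to automorphisms. The simplest nonlinear map is the Whitney map
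\[
W(z)=(z_0,\ldots,z_{n-1},z_nz_0,\ldots,z_nz_n).
\]

Our first result is local in both the source and the target.

\begin{theorem}\label{local}
Let $M$ be a Bochner--K\"ahler manifold of dimension $n\ge2$. A germ of $M$ admits a K\"ahler immersion into some Bochner--K\"ahler manifold that is not totally geodesic if and only if $M$ is elliptic. In that case the least possible codimension is $n$.

Moreover, let $F:M\to\hat M$ be a K\"ahler immersion into a Bochner--K\"ahler manifold of dimension $N$, and suppose that $F$ is not totally geodesic. Then the following hold.
\begin{description}
\item[(a)] Both $M$ and $\hat M$ are elliptic, say with weights $a$ and $b$. Near each point, $F$ is induced by a nonlinear rational proper map $f:\B^{n+1}\to\B^{N+1}$ with
\begin{equation}\label{equi}
f(0)=0,\qquad f(e^{ita}z)=e^{itb}f(z).
\end{equation}
\item[(b)] At least $2n+1$ of the weights $b_k$ are nonnegative integer combinations of the $a_j$. For a given $\hat M$ there are only finitely many possibilities for $a$.
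\item[(c)] If $N=2n$, then after reordering the weights we may take $f=W$, and $b=(a_0,\ldots,a_{n-1},a_n+a_0,\ldots,a_n+a_n)$.
\end{description}
\end{theorem}

For a complete target we can list the immersions. The list uses the following construction, which is the realization formula of multivariable operator theory (see \cite{BTV}). Let $s,m\ge1$ and let
\[
V:\C\oplus(\C^s\otimes\C^m)\to\C^{q'}\oplus\C^m
\]
be a linear isometry with $V(1,0)\in\{0\}\oplus\C^m$. For each $\eta\in\B^s$ the linear system
\begin{equation}\label{real}
V(1,\eta\otimes h)=(G,h)
\end{equation}
has a unique solution $(G(\eta),h(\eta))$, and $h(\eta)\ne0$; see section 6. We call $(G,h)$ an \emph{isometric pair}. Our main result is the following.

\begin{theorem}\label{main}
Let $\hat M$ be a complete simply connected Bochner--K\"ahler manifold, and let $M$ be a Bochner--K\"ahler manifold of dimension $n\ge2$, not necessarily complete. Suppose that $F:M\to\hat M$ is a K\"ahler immersion which is not totally geodesic. Then, after multiplying both metrics by a constant, $\hat M=\CP^p\times\CH^q$ with $q\ge0$. Locally, and up to holomorphic isometries, $F$ is one of the following maps.
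\begin{description}
\item[(a)] The Veronese embedding of degree $d\ge2$ of $\CP^n$, with $d$ times the standard metric, into $\CP^p\times\{0\}$.
\item[(b)] The map
\[
\CP^r\times\CH^s\to\CP^p\times\CH^q,\qquad ([u],\eta)\mapsto\big([u\otimes h(\eta):0],\,G(\eta)\big).
\]
Here $r\ge0$, $s\ge1$, $r+s=n$, and $(G,h)$ is an isometric pair such that $h$ is nonconstant, $(r+1)m\le p+1$, and $G$ takes values in $\C^q\subseteq\C^{q'}$.
\end{description}
Conversely, all these maps are K\"ahler immersions and none is totally geodesic. A map of type \textbf{(b)} exists if and only if $p\ge2r+1$ and $q\ge2s-1$.
\end{theorem}

\begin{corollary}\label{spaceform}
A Bochner--K\"ahler submanifold of dimension at least two of $\C^N$ or $\CH^N$ is totally geodesic. In $\CP^N$ it is an open part of a linear subspace or of a Veronese submanifold with its standard metric.
\end{corollary}

\begin{corollary}\label{compact}
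Let $F$ be a K\"ahler immersion of a compact Bochner--K\"ahler manifold $M$ of dimension $n\ge2$ into a complete Bochner--K\"ahler manifold. Then either $F$ is totally geodesic, or $M$ is $\CP^n$ up to scale and $F$ lifts to a Veronese embedding.
\end{corollary}

\begin{remark}
The inequality $N\ge2n$ contained in Theorem \ref{local} is the result of \cite{HJL} mentioned above. Theorem \ref{local} gives total geodesy in every codimension if either manifold is not elliptic, or if the weights of $\hat M$ are linearly independent over $\mathbb{Q}$. Since Bochner--K\"ahler metrics are extremal \cite{Br}, Corollary \ref{spaceform} also confirms, for this class of metrics, the conjecture of \cite{LSZ} on extremal metrics induced by finite dimensional complex space forms.
\end{remark}

\begin{remark}
Every nonlinear rational proper map satisfying \eqref{equi} induces a K\"ahler immersion that is not totally geodesic, near each point of the sphere where $\sum a_j|z_j|^2>0$. This applies to all nonlinear monomial proper maps fixing the origin, whatever $a$ may be. For incomplete targets, therefore, Theorem \ref{local}\textbf{(a)} is an exact correspondence rather than an explicit list.
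\end{remark}

\section{Two Lemmas on Maps Between Balls}

On each unit sphere we use the real contact form $\theta_0=-i\partial|z|^2$. The \emph{degree} of a rational map $f=P/Q$, written in lowest terms, is $\max(\deg P,\deg Q)$. A rational proper map between balls has degree one exactly when it is linear. A linear proper map fixing $0$ is a linear isometry. The first lemma collects known theorems.

\begin{lemma}\label{known}
Let $k\ge2$ and let $f$ be a nonconstant real-analytic CR map from a connected open subset of $S^{2k-1}$ to $S^{2K-1}$.
\begin{description}
\item[(a)] $f$ extends to a rational proper map $\B^k\to\B^K$, whose degree is bounded in terms of $k$ and $K$, and which is holomorphic near the closed ball.
\item[(b)] If $K\le2k-2$, then $f$ is linear. In particular, $f$ is an automorphism if $K=k$.
\item[(c)] If $k\ge3$ and $K=2k-1$, then $f$ is linear or agrees with the Whitney map up to automorphisms.
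\end{description}
\end{lemma}

Part \textbf{(a)} is due to Forstneri\v{c} \cite{Fo} and Cima and Suffridge \cite{CS}, part \textbf{(b)} to Alexander \cite{Al} and Faran \cite{Fa}, and part \textbf{(c)} to Huang and Ji \cite{HJ}. If a proper map $f$ is holomorphic near the closed ball, then by the Hopf lemma
\begin{equation}\label{hopf}
1-|f|^2=\lambda_f\,(1-|z|^2),
\end{equation}
where $\lambda_f$ is real-analytic and positive on the closed ball. Applying $\partial$ gives $f^*\theta_0=\lambda_f\theta_0$ on the sphere.

The second lemma says that a nonlinear rational map has a bounded group of symmetries. This is a theorem of D'Angelo and Xiao \cite{DX}, and the function used below was introduced by Lebl \cite{Le}. We include the short proof.

\begin{lemma}\label{fixed}
Let $k\ge1$ and let $f=P/Q:\B^k\to\B^K$ be a rational proper map of degree $d\ge2$, in lowest terms, which is holomorphic near the closed ball. Let $\Gamma_f$ be the group of $g\in\Aut(\B^k)$ such that $f\circ g=\hat g\circ f$ for some $\hat g\in\Aut(\B^K)$. Then $\Gamma_f$ preserves
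\[
\Lambda_f=\frac{|Q|^2-|P|^2}{(1-|z|^2)^d}
\]
and has a fixed point in $\B^k$.
\end{lemma}

\begin{proof}
Since the fraction is in lowest terms, $Q$ has no zero on the closed ball. By \eqref{hopf}, $\Lambda_f=|Q|^2\lambda_f(1-|z|^2)^{1-d}$. Thus $\Lambda_f$ tends to infinity at the sphere and attains a positive minimum.

Let $\mathcal F$ be the homogenization of $(Q,P)$ in degree $d$. Represent $g$ and $\hat g$ by matrices in $U(1,k)$ and $U(1,K)$. The polynomial maps $\mathcal F\circ g$ and $\hat g\circ\mathcal F$ define the same map of projective spaces, and the components of each have no common factor. Hence $\mathcal F\circ g=c\,\hat g\circ\mathcal F$ for a constant $c$, and $\Lambda_f\circ g=|c|^2\Lambda_f$. Comparing minima gives $|c|=1$. Therefore $\Gamma_f$ preserves the compact set where $\Lambda_f$ is least, and fixes the circumcenter of this set in the hyperbolic metric.
\end{proof}

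We shall also use the following consequence of polarization \cite{Ca}. If $A$ and $B$ are vector-valued holomorphic maps on a domain and $|A|^2=|B|^2$, then $A(z)\mapsto B(z)$ extends to a linear isometry between the spans of their images.

\section{Preliminaries}

Let $(M,\omega)$ be a K\"ahler manifold of dimension $n$, and write $\omega=i\partial\bar\partial\varphi$ on an open set $O$. The hypersurface
\[
S_\varphi=\{(x,\xi)\in O\times\C:\ |\xi|^2e^{\varphi(x)}=1\}
\]
is strictly pseudoconvex. Let $T$ be the generator of the rotations $\xi\mapsto e^{it}\xi$. The contact form $\theta=-i(d\xi/\xi+\partial\varphi)$ satisfies $\theta(T)=1$ and $d\theta=\omega$.

A unitary coframe $(\theta^\alpha)$ on $O$ pulls back to an admissible coframe $(\theta,\theta^\alpha)$ on $S_\varphi$. The structure equations of the Levi-Civita connection,
\[
d\theta^\beta=\theta^\alpha\wedge\omega_\alpha{}^\beta,\qquad\omega_{\alpha\bar\beta}+\omega_{\bar\beta\alpha}=0,
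\]
pull back to the defining equations of the Tanaka--Webster connection, with zero torsion. The two connections therefore have the same connection forms. Webster \cite{We} showed that the Chern--Moser tensor of $S_\varphi$ is the Bochner tensor of $M$. Together with \cite{CM} this gives the following.

\begin{proposition}\label{webster}
For $n\ge2$, the metric on $O$ is Bochner--K\"ahler if and only if $S_\varphi$ is locally CR equivalent to $S^{2n+1}$.
\end{proposition}

Now let $F:M\to\hat M$ be a K\"ahler immersion, $\hat\varphi$ a local potential on $\hat M$, and $\varphi=\hat\varphi\circ F$. Then
\begin{equation}\label{lift}
S_\varphi\to S_{\hat\varphi},\qquad(x,\xi)\mapsto(F(x),\xi)
\end{equation}
is locally a CR embedding, and it carries $T$ to $\hat T$. Choose a unitary coframe on $\hat M$ whose last $N-n$ members vanish on $M$. The second fundamental forms of $F$ and of \eqref{lift} are both given by the pullbacks of the forms $\hat\omega_\alpha{}^{c}$, where $\alpha\le n<c$. Hence one vanishes if and only if the other does.

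We need the following case of the reduction of codimension for degenerate CR maps. It is the case $s=N-n$ of Theorem 2.2 in \cite{EHZ}, and of its extension to hyperquadrics, Theorem 1.1 in \cite{ES}.

\begin{proposition}\label{plane}
If a smooth CR embedding of a strictly pseudoconvex hypersurface of $\C^{n+1}$ into $S^{2N+1}$ has identically vanishing second fundamental form, then its image locally lies in a complex plane of dimension $n+1$.
\end{proposition}

\section{Spherical Models and Lifts of Immersions}

We regard the elements of $\mathfrak{su}(n+1,1)$ as real vector fields on the closed ball. A \emph{model} of $M$ at $x$ is a triple $(X,y,\pi)$ with the following properties: $X\in\mathfrak{su}(n+1,1)$; $y\in S^{2n+1}$ is a point where $\theta_0(X)>0$; and $\pi$ is a CR submersion from a neighborhood of $y$ to $M$ such that
\[
\pi(y)=x,\qquad d\pi(X)=0,\qquad\pi^*\omega=d\theta_X,\qquad\text{where }\theta_X:=\theta_0/\theta_0(X).
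\]

Every model is a copy of $S_\varphi$, for any potential $\varphi$ near $x$. Indeed, the form $i\theta_X-\pi^*\partial\varphi$ is closed, so it equals $d\xi/\xi$ for a function $\xi$ defined near $y$. This function is CR and satisfies $X\xi=i\xi$ and $d\log|\xi|^2=-\pi^*d\varphi$. We normalize it by $\xi(y)=e^{-\varphi(x)/2}$. Then $(\pi,\xi)$ is a local CR diffeomorphism to $S_\varphi$ carrying $X$ to $T$.

Any $X$ and $y$ with $\theta_0(X)(y)>0$ give a model of the local space of orbits of $X$. That space is therefore Bochner--K\"ahler, by Proposition \ref{webster}. Conversely, a Bochner--K\"ahler manifold has a model at each point. To see this, identify $S_\varphi$ locally with the sphere. The flow of $T$ extends to the ball by Lemma \ref{known}\textbf{(b)}, and its generator $X$ has $\theta_0(X)>0$ because both $\theta$ and $\theta_0$ have positive Levi form. In particular the metric is real-analytic. This description is well known; see \cite{We,DG,KSS}.

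\begin{lemma}\label{corr}
Let $(X,y,\pi)$ and $(\hat X,\hat y,\hat\pi)$ be models of $M$ at $x$ and of $\hat M$ at $\hat x$. For each germ of a K\"ahler immersion $F:(M,x)\to(\hat M,\hat x)$ there is a germ of a real-analytic CR embedding $f$ between the spheres such that
\[
f(y)=\hat y,\qquad df(X)=\hat X,\qquad\hat\pi\circ f=F\circ\pi.
\]
Conversely, each CR germ $f$ with the first two properties induces such an $F$. The immersion $F$ is totally geodesic if and only if $f$ is linear.
\end{lemma}

\begin{proof}
Identify the models with $S_{\hat\varphi\circ F}$ and $S_{\hat\varphi}$ as above, and let $f$ be the map \eqref{lift}. This proves the first statement. Conversely, if $f$ is CR and $df(X)=\hat X$, then $f^*\theta_{\hat X}$ is a multiple of $\theta_X$ which takes the value $1$ on $X$. Hence $f^*\theta_{\hat X}=\theta_X$, and $f$ induces a holomorphic map $F$ with $F^*\hat\omega=\omega$.

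If $F$ is totally geodesic, then the second fundamental form of $f$ vanishes. Thus $f$ is linear by Proposition \ref{plane} and Lemma \ref{known}\textbf{(b)}.

If $f$ is linear, we may assume that $f(z)=(z,0)$. In homogeneous coordinates, $\hat X$ then preserves the nondegenerate subspace spanned by the image of $f$, and hence also its orthogonal complement. So the flow of $\hat X$ commutes with $(z,w)\mapsto(z,-w)$. This reflection induces a local isometry of $\hat M$ which fixes $F(M)$ pointwise and acts by $-1$ on its normal bundle. The second fundamental form of $F$ therefore vanishes.
\end{proof}

Taking $F$ to be the identity, we see that two models at the same point differ by an automorphism of the ball. A model at $x$ also gives models at nearby points, so the conjugacy class of $X$ depends only on $M$. In the elliptic case exactly one eigenspace of $X$ meets the cone over the open ball, and the weights are read off by subtracting its eigenvalue from the remaining eigenvalues. They are thus well defined up to order.

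We write $X_a$ for the generator of \eqref{flow}. It satisfies $\theta_0(X_a)=\sum a_j|z_j|^2$, and we set
\[
U_a=\Big\{z\in S^{2n+1}:\ \sum a_j|z_j|^2>0\Big\}.
\]
Suppose that $a=(1/d,\ldots,1/d,0,\ldots,0)$ with $d>0$, where $r+1$ entries are nonzero and $s$ are zero. Write $z=(u,\eta)\in\C^{r+1}\times\C^s$. If $u=\xi\cdot(1,\zeta)$, the equation of the sphere becomes $|\xi|^2(1+|\zeta|^2)/(1-|\eta|^2)=1$, and $X_a=T/d$. It follows that
\begin{equation}\label{product}
U_a\to\CP^r\times\CH^s,\qquad(u,\eta)\mapsto([u],\eta)
\end{equation}
gives a model at every point for $d$ times the product metric.

\section{Proof of Theorem 1.1}

Let $F$ be a K\"ahler immersion which is not totally geodesic. By analyticity it is not totally geodesic on any open set. Choose models at $x$ and $F(x)$, and let $f$ be the lift given by Lemma \ref{corr}. By Lemma \ref{known}\textbf{(a)}, $f$ is a rational proper map $\B^{n+1}\to\B^{N+1}$, and it is nonlinear.

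The $(1,0)$ part of the equation $df(X)=\hat X$ is an identity between holomorphic maps. It holds on an open subset of the sphere, and hence on the closed ball. Therefore
\[
f\circ\exp(tX)=\exp(t\hat X)\circ f.
\]
By Lemma \ref{fixed}, the flow of $X$ fixes a point $o\in\B^{n+1}$. The flow of $\hat X$ then fixes $f(o)$. We move these two points to the origins and diagonalize the resulting unitary flows. This gives \eqref{equi} and proves \textbf{(a)}.

By Lemma \ref{known}\textbf{(b)}, at least $2n+1$ components of $f$ are not identically zero. In particular $N\ge2n$. If a monomial $z^\alpha$ occurs in the Taylor series of $f_k$, then $b_k=\sum\alpha_ja_j$ by \eqref{equi}. Next, since $f$ is proper, some component $f_k$ is not identically zero on the $z_j$-axis. Its order of vanishing $\nu$ along this axis at $0$ satisfies $1\le\nu\le\deg f$, and $a_j=b_k/\nu$. The degree of $f$ is bounded in terms of $n$ and $N$, so only finitely many $a$ can occur. This proves \textbf{(b)}.

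Suppose that $N=2n$. By Lemma \ref{known}\textbf{(c)} we may choose the models so that $f=W$. We have
\begin{equation}\label{whitney}
1-|W|^2=(1+|z_n|^2)(1-|z|^2),\qquad\Lambda_W=\frac{1+|z_n|^2}{1-|z|^2}.
\end{equation}
The flow of $X$ preserves $\Lambda_W$, whose only minimum is at $0$. Hence the flow is unitary and preserves $|z_n|^2$, so it lies in $U(n)\times U(1)$. We may diagonalize it by an element of $U(n)$, which changes $W$ only by a unitary map of the target. The components of $W$ are linearly independent, so $b$ is as stated in \textbf{(c)}.

Finally, let $f$ be any nonlinear rational proper map satisfying \eqref{equi}. Since $f^*\theta_0=\lambda_f\theta_0$ with $\lambda_f>0$, it maps $U_a$ into $U_b$. By Lemma \ref{corr} it induces, near every point of $U_a$, a K\"ahler immersion between the local orbit spaces which is not totally geodesic. If $M$ is elliptic, we apply this to $f=W$ with $b$ as in \textbf{(c)}. We obtain an immersion of codimension $n$ near any point of $M$, which completes the proof. \qed

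\section{Immersions into Complete Manifolds}

We now state a theorem which identifies the complete elliptic manifolds. It can be read off from Bryant's classification of complete Bochner--K\"ahler metrics \cite{Br}. We give a direct proof in section 7.

\begin{theorem}\label{complete}
The weights of a complete elliptic Bochner--K\"ahler manifold are nonnegative, and the positive ones are all equal.
\end{theorem}

Before proving Theorem \ref{main} we check the properties of isometric pairs. Write $V(1,0)=(0,e)$, where $|e|=1$. The second component of \eqref{real} has the form $h=e+D(\eta\otimes h)$, where $D$ is a contraction. The operator $h\mapsto D(\eta\otimes h)$ has norm at most $|\eta|<1$. Hence there is a unique solution $h(\eta)$, which is rational, holomorphic on $\B^s$ and nowhere zero. The first component then defines $G$, and $G(0)=0$. Taking norms in \eqref{real} gives
\begin{equation}\label{pair}
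1-|G(\eta)|^2=(1-|\eta|^2)\,|h(\eta)|^2.
\end{equation}

Conversely, let $G:\B^s\to\C^q$ and $h:\B^s\to\C^m$ be holomorphic maps satisfying \eqref{pair} and $G(0)=0$. Then $(1,\eta\otimes h)$ and $(G,h)$ have the same norm. By polarization there is a linear isometry between their spans which takes the first to the second. We extend it to an isometry $V$ on all of $\C\oplus(\C^s\otimes\C^m)$, enlarging $\C^q$ to some $\C^{q'}$ if necessary. Thus $(G,h)$ is an isometric pair.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{local}, $\hat M$ is elliptic. By Theorem \ref{complete} we may rescale so that its weights are $b=(1,\ldots,1,0,\ldots,0)$, with $p+1$ ones and $q$ zeros. By \eqref{product}, $\hat M$ is locally holomorphically isometric to $\CP^p\times\CH^q$. It is complete and simply connected, so it equals this product.

We use \eqref{product} as the model of $\hat M$. The automorphisms of $\B^q$ extend to automorphisms of $\B^{N+1}$ which commute with the flow of $X_b$ and act transitively on its fixed points. After composing $F$ with an isometry of $\hat M$, we may therefore assume that its lift satisfies \eqref{equi}. Write $f=(f',f'')$, with values in $\C^{p+1}\times\C^q$.

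We first determine the weights $a$. Evaluating $f^*\theta_0=\lambda_f\theta_0$ on $X_a$ gives
\[
|f'|^2=\lambda_f\sum a_j|z_j|^2\qquad\text{on }S^{2n+1}.
\]
Hence all $a_j\ge0$. Write $z=(u,\eta)\in\C^{r+1}\times\C^s$, where $u$ consists of the variables of positive weight. The components of $f''$ have weight zero, so $f''=G(\eta)$ with $G(0)=0$. The map $f'(u,0)=\sum c_\alpha u^\alpha$ is a polynomial whose monomials have weight one, and it has norm $1$ when $|u|=1$. Averaging over the torus shows that
\[
R(t_0,\ldots,t_r):=\sum|c_\alpha|^2t^\alpha
\]
equals $1$ on the standard simplex, and therefore on the hyperplane $\sum t_j=1$. Evaluating at the vertices, we find that each $d_j:=1/a_j$ is an integer and that $t_j^{d_j}$ has coefficient $1$ in $R$.

Suppose that $d_i<d_j$. Every monomial $t_i^\mu t_j^\nu$ of $R$ with $\mu>0$ satisfies
\[
\mu+\nu<\mu\,d_j/d_i+\nu=d_j.
\]
Set $t_j=t$, $t_i=1-t$, and the other variables equal to zero. Then $R$ becomes a polynomial in $t$ of degree exactly $d_j$, although it is identically $1$. This contradiction shows that all the $d_j$ equal a single integer $d$. By \eqref{product}, $M$ is locally $\CP^r\times\CH^s$ with $d$ times the product metric.

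It follows that
\[
f'(u,\eta)=\sum_{|\alpha|=d}c_\alpha(\eta)u^\alpha,\qquad c_\alpha(\eta)=\frac{1}{\alpha!}\,\partial_u^\alpha f'(0,\eta).
\]
The coefficients $c_\alpha$ are holomorphic near the closed ball of $\C^s$. We have $|f'|^2=1-|G|^2$ when $|u|^2=1-|\eta|^2$. By homogeneity in $u$,
\begin{equation}\label{key}
|f'(u,\eta)|^2=|u|^{2d}\,\frac{1-|G(\eta)|^2}{(1-|\eta|^2)^d}
=|u|^{2d}\,\frac{\lambda_f(0,\eta)}{(1-|\eta|^2)^{d-1}}
\end{equation}
for all $u\in\C^{r+1}$ and $\eta\in\B^s$.

If $s=0$, then $G=0$ and $|f'(u)|^2=|u|^{2d}$. By polarization, $f'$ is the Veronese map of degree $d$ followed by a linear isometry. Since $f$ is nonlinear, $d\ge2$. This is case \textbf{(a)}.

If $s\ge1$, fix $u\ne0$ and let $|\eta|\to1$ in \eqref{key}. The left side stays bounded, and $\lambda_f$ is bounded below by a positive constant. Hence $d=1$. Let $h:\B^s\to\C^m$ be the map $\eta\mapsto f'((1,0,\ldots,0),\eta)$, written in an orthonormal basis of the span of its image. Then \eqref{key} gives \eqref{pair}, so $(G,h)$ is an isometric pair. It also gives $|f'|^2=|u\otimes h|^2$. The vectors $u\otimes h(\eta)$ span $\C^{r+1}\otimes\C^m$. By polarization, $(r+1)m\le p+1$, and after a unitary change of coordinates in $\C^{p+1}$ we have
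\begin{equation}\label{form}
f(u,\eta)=(u\otimes h(\eta),\,0,\,G(\eta)).
\end{equation}
A map of this form fixes the origin, so if it is linear then $h$ is constant. If $h$ is constant, then $|G|=|\eta|$ by \eqref{pair}, and $f$ is linear. Thus $h$ is nonconstant, and we are in case \textbf{(b)}.

Conversely, the maps in \textbf{(a)} are isometric and have nonlinear lifts. For a map as in \textbf{(b)}, equation \eqref{pair} gives
\[
\log|u\otimes h|^2-\log(1-|G|^2)=\log|u|^2-\log(1-|\eta|^2),
\]
so it is a K\"ahler immersion. Its lift is \eqref{form}, which is nonlinear. By Lemma \ref{corr}, none of these maps is totally geodesic.

It remains to decide when case \textbf{(b)} occurs. Polarizing \eqref{pair} and setting the second point equal to $0$ gives $\langle h(\eta),h(0)\rangle=1$. Since $h$ is nonconstant, this forces $m\ge2$, and so $p\ge2r+1$. The map $G$ is proper, because $f(0,\eta)=(0,G(\eta))$. If it were linear, then \eqref{pair} would give $|h|\equiv1$ and $h$ would be constant. Hence $q\ge2s-1$, by Lemma \ref{known}\textbf{(b)} if $s\ge2$ and trivially if $s=1$. If both inequalities hold, we may take
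\[
h(\eta)=(1,\eta_s),\qquad G(\eta)=(\eta_1,\ldots,\eta_{s-1},\eta_s\eta_1,\ldots,\eta_s\eta_s,0,\ldots,0).
\]
These satisfy \eqref{pair}, as in \eqref{whitney}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{spaceform}]
Both cases of Theorem \ref{main} require $p\ge1$, which excludes $\C^N$ and $\CH^N$. Case \textbf{(b)} also requires $q\ge1$, so only case \textbf{(a)} occurs in $\CP^N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{compact}]
Suppose that $F$ is not totally geodesic, and lift it to the universal covers. By Theorem \ref{main}, completeness and analytic continuation, the lift is globally one of the maps listed there.

In case \textbf{(b)}, every deck transformation of $M$ is a product $(g_1,g_2)$ of holomorphic isometries of $\CP^r$ and $\CH^s$. The lift intertwines it with a product isometry of the target, so $g_2\in\Gamma_G$. The map $G$ is nonlinear and holomorphic near the closed ball. By Lemma \ref{fixed}, all the $g_2$ have a common fixed point. The distance from this point in $\CH^s$ descends to an unbounded continuous function on $M$, contradicting compactness.

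So we are in case \textbf{(a)}. Every holomorphic isometry of $\CP^n$ has a fixed point, and hence $M=\CP^n$.
\end{proof}

\section{Proof of Theorem 6.1}

Let $M$ be complete and elliptic, of dimension $n$, and let $(X_a,y,\pi)$ be a model of $M$. Suppose that exactly $r+1$ of the weights are positive; we have $r\ge0$ since $y\in U_a$. Shrinking the other coordinates to zero and normalizing gives a deformation retraction of $U_a$ onto $S^{2r+1}$. Thus $U_a$ is connected, and it is simply connected if $r\ge1$.

Cover $U_a$ by flow boxes for $X_a$ with simply connected bases. Each base carries a real-analytic K\"ahler metric defined by $d\theta_{X_a}$. A germ of a local isometry from a simply connected analytic Riemannian manifold to a complete analytic one extends to the whole source (\cite{KN}, Chapter VI, Theorem 6.3). It follows that $\pi$ can be continued analytically along every path in $U_a$, and that all its continuations give models of $M$.

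We first show that the positive weights are equal. We may assume that $r\ge1$. Then $\pi$ extends to a single-valued map on $U_a$, constant on the orbits of $X_a$. Let $a_j>0$ and let $e_j\in U_a$ be the corresponding basis vector. The map $\exp(2\pi X_a/a_j)$ fixes $e_j$ and preserves the projection to $M$. The differential of the projection is injective on the complex tangent space at $e_j$, which is spanned by the $e_i$ with $i\ne j$. Hence this map acts trivially there, and $a_i/a_j$ is an integer for every $i$. If $a_i>0$ as well, then by symmetry $a_j/a_i$ is also an integer, so $a_i=a_j$.

Next suppose that some weight is negative, say $a_0>0>a_1$. The curve
\[
\gamma(t)=(\cos t,\sin t,0,\ldots,0)
\]
is horizontal, that is, $\theta_0(\gamma')=0$. It lies in $U_a$ for $0\le t<t_0$, where $t_0\in(0,\pi/2)$ is the zero of $a_0\cos^2t+a_1\sin^2t$. Continue $\pi$ to $\gamma(0)$ and then along $\gamma$, and let $c(t)=\pi(\gamma(t))$. The speed of $c$ is a constant multiple of $(a_0\cos^2t+a_1\sin^2t)^{-1/2}$. The zero $t_0$ is simple, so $c$ has finite length. By completeness, $c(t)$ converges to a point $x\in M$ as $t\to t_0$.

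Choose a model $(\tilde X,\tilde y,\tilde\pi)$ at $x$, defined on an open set $\tilde O$ where $\theta_0(\tilde X)>0$. If $t_1$ is close to $t_0$, then $c|_{[t_1,t_0)}$ is short and lies near $x$. It therefore has a horizontal lift $\tilde\gamma$ which stays in a compact subset of $\tilde O$. We now have two models at $c(t_1)$. By Lemma \ref{corr} there is an automorphism $g$ of the ball with
\[
g(\gamma(t_1))=\tilde\gamma(t_1),\qquad g_*X_a=\tilde X,\qquad\tilde\pi\circ g=\pi\ \text{ near }\gamma(t_1).
\]
By analytic continuation and uniqueness of horizontal lifts, $g\circ\gamma=\tilde\gamma$ on $[t_1,t_0)$. Hence $g(\gamma(t_0))\in\tilde O$, and $\tilde X$ is transversal to the complex tangent space at this point. It follows that $X_a$ is transversal at $\gamma(t_0)$. This contradicts $\theta_0(X_a)(\gamma(t_0))=0$, and completes the proof. \qed

\end{document}
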